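\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\NE}{\mathrm{ne}_2}
\newcommand{\SE}{\mathrm{se}_2}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\N}{\mathcal N}
\newcommand{\bm}{\mathbf m}
\newcommand{\br}{\mathbf r}
\newcommand{\bc}{\mathbf c}
\newcommand{\sq}{\square}

\title[Symmetry of ascents and descents]{The polyominoes on which ascents and descents of fillings are symmetric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kasraoui proved that ascents and descents have a symmetric joint distribution over the $01$-fillings of a moon polyomino with given row sums and a given set of occupied columns, each holding a single $1$. We determine all finite arrangements of cells with this property: they are those in which any two overlapping maximal rectangles cross. On these shapes we give an involution, compute the distribution, and extend the symmetry to suitably weighted fillings with arbitrary row and column sums. For the variant in which only the four corners of a chain must lie in the shape, known for layer polyominoes, we find the largest class closed under repeating rows and columns on which the symmetry holds.
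\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Draw a graph on $[n]=\{1,\dots,n\}$ with its vertices on a line and its edges as arcs above the line. The number of crossing pairs of arcs and the number of nested pairs have a symmetric joint distribution over matchings, set partitions and linked partitions (see \cite{Kl,KZ,CWY}). When graphs are encoded as fillings of a staircase, crossings and nestings become descents and ascents. Kasraoui \cite{K1,K2} derived all these symmetries from one theorem on fillings of \emph{moon polyominoes}, the shapes that are convex and intersection free (any two rows are nested as sets of column indices). He also gave a convex polyomino on which the theorem fails, and raised the question of extending it to other shapes \cite[Section 5.2]{K1}.

The statistics were later generalized, still on moon polyominoes, by Chen, Wang, Yan and Zhao \cite{CWYZ} and by Wang and Yan \cite{WY}. The class of shapes was enlarged by Phillipson, Yan and Yeh \cite{PYY} to \emph{layer polyominoes}, which are row-convex and intersection free. To our knowledge this is the largest class treated so far.

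In this paper we find the exact range of the theorem. It requires neither convexity nor nested rows, and the shape may have holes.

\subsection{The main results}
A \emph{shape} is any set $T\subseteq[s]\times[t]$. The cell $(i,j)$ lies in row $i$ and column $j$. We number rows from bottom to top and columns from left to right. A \emph{rectangle of $T$} is a nonempty product of two intervals contained in $T$. Two cells are \emph{linked} if they lie in a common rectangle of $T$.

A \emph{filling} is a map $M:T\to\{0,1,2,\dots\}$. Its number of \emph{ascents}, $\NE(M)$, is the sum of $M(i,j)M(i',j')$ over all linked pairs with $i<i'$ and $j<j'$. Its number of \emph{descents}, $\SE(M)$, is the same sum over the linked pairs with $i<i'$ and $j>j'$.

As in \cite{K1}, $\N(T,\bm)$ is the set of $01$-fillings with $m_i$ ones in row $i$ and at most one $1$ in each column. Its subset $\N(T,\bm;A)$ consists of the fillings whose set of empty columns is $A$. Exchanging the roles of rows and columns defines $\N'(T,\bm;A)$.

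To allow arbitrary row sums $\br$ and column sums $\bc$, put $[n]!=\prod_{k=1}^n\frac{p^k-q^k}{p-q}$ and
\[
\wt(M)=\frac{p^{\NE(M)}q^{\SE(M)}}{\prod_{x\in T}[M(x)]!},
\qquad W_T(\br,\bc)=\sum_M\wt(M),
\]
where $M$ runs over the fillings with these sums. If every $c_j\le1$, all denominators equal $1$, and $W_T(\br,\bc)$ is the distribution of $(\NE,\SE)$ over a set $\N(T,\br;A)$.

For maximal rectangles $u=I\times J$ and $v=I'\times J'$ of $T$, write
\begin{equation}\label{eq:order}
u\le v\quad\Longleftrightarrow\quad I\supseteq I'\ \text{ and }\ J\subseteq J'.
\end{equation}
Thus comparable rectangles cross, one being taller and the other wider. We call $T$ \emph{locally moon} if any two maximal rectangles with a common cell are comparable. The rectangles through any one cell then cover a moon polyomino. Moon and layer polyominoes are locally moon. So are the first two shapes below, which belong to neither class. The third is Kasraoui's counterexample, and it is not locally moon.
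\[
Z=\begin{matrix}&&\sq&\sq&\sq&\sq\\&&\sq&\sq&\sq&\sq\\ \sq&\sq&\sq&\sq&&\\ \sq&\sq&\sq&\sq&&\end{matrix}
\qquad
O=\begin{matrix}\sq&\sq&\sq&\sq&\sq\\ \sq&\sq&\sq&\sq&\sq\\ \sq&\sq&&\sq&\sq\\ \sq&\sq&\sq&\sq&\sq\\ \sq&\sq&\sq&\sq&\sq\end{matrix}
\qquad
D=\begin{matrix}&\sq&\sq\\ \sq&\sq&\sq\\ \sq&\sq&\end{matrix}
\]

\begin{thm}\label{thm:main}
For any shape $T$, the following are equivalent.
\begin{enumerate}
\item[(a)] $T$ is locally moon.
\item[(b)] $(\NE,\SE)$ is symmetrically distributed over every $\N(T,\bm;A)$.
\item[(c)] $(\NE,\SE)$ is symmetrically distributed over every $\N'(T,\bm;A)$.
\item[(d)] $W_T(\br,\bc)$ is symmetric in $p$ and $q$ for all $\br$ and $\bc$.
\end{enumerate}
If $T$ is row-convex, they are also equivalent to:
\begin{enumerate}
\item[(e)] $(\NE,\SE)$ is symmetrically distributed over every $\N(T,\bm)$.
\end{enumerate}
\end{thm}

On nonconvex shapes there is a second way to count chains, which is the one behind the main result of \cite{PYY}. Call $(i,j)$ and $(i',j')$ \emph{regularly linked} if $(i,j')$ and $(i',j)$ also lie in $T$. This defines $\NE^*$, $\SE^*$ and $W_T^*$. Following \cite{PY}, we speak of the \emph{regular} case, and call the previous one the \emph{strong} case. The two agree on convex shapes. A \emph{subarray} is obtained by selecting rows and columns, not necessarily adjacent. A \emph{dilation} of $T$ is obtained by replacing each row and each column by one or more consecutive copies.

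\begin{thm}\label{thm:regular}
For any shape $T$, the following are equivalent.
\begin{enumerate}
\item[(a)] No $3\times3$ subarray of $T$ lacks exactly its central cell, and none lacks exactly two cells lying in different rows and different columns.
\item[(b)] $W^*_T(\br,\bc)$ is symmetric in $p$ and $q$ for all $\br$ and $\bc$.
\item[(c)] For every dilation $T'$ of $T$, the pair $(\NE^*,\SE^*)$ is symmetrically distributed over every $\N(T',\bm;A)$.
\end{enumerate}
\end{thm}

In a layer polyomino, row-convexity excludes the first pattern in (a) and nestedness excludes the second. So the symmetry theorem of \cite{PYY} is a special case.

Several of our ingredients have antecedents. Jel\'inek and Karpilovskij \cite{JK} studied longest chains in skew shapes avoiding $D$. A local condition of the same kind governs the quadratic Gr\"obner bases of polyomino ideals \cite{Q}. The second pattern of Theorem~\ref{thm:regular} is the domino graph, whose absence was related to the order on maximal bicliques in \cite{AVJ}. Maximal rectangles are used to study fillings of moon polyominoes in \cite{Ru,CPYY}, and invariance under reordering rows is the theme of \cite{PYY}. Our networks resemble the zig-zag networks of \cite{CHSS}. No result of these papers is needed in the proofs.

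In Section~2 we construct an involution on the fillings of a locally moon shape and show that no other shape has the symmetry. In Section~3 we compute the distribution in both cases and finish the proofs of the two theorems. Section~4 derives product formulas. Section~5 treats $01$-fillings with no restriction on the columns and says what remains open.

\section{The involution and the converse}

\subsection{Notations}
A \emph{network} consists of a finite poset $P$ in which every interval is a chain, two finite totally ordered sets of \emph{rows} and \emph{columns}, and elements $\tau(i),\sigma(j)\in P$ for each row $i$ and column $j$. Its \emph{cells} are the pairs $(i,j)$ with $\sigma(j)\le\tau(i)$. The \emph{path} of such a cell is the chain $[\sigma(j),\tau(i)]$. Two cells are \emph{linked} if their paths meet. Fillings, $\NE$, $\SE$ and $\wt$ are defined as for shapes. Put
\[
I_v=\{i:\tau(i)\ge v\},\qquad J_v=\{j:\sigma(j)\le v\},
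\]
so that the path of $(i,j)$ contains $v$ if and only if $(i,j)\in I_v\times J_v$.

Write $u\lessdot v$ if $v$ covers $u$. An \emph{$(\br,\bc)$-flow} is a family $f=(f_{uv})_{u\lessdot v}$ of nonnegative integers such that, for each $v\in P$,
\begin{equation}\label{eq:flow}
\sum_{\sigma(j)=v}c_j+\sum_{u\lessdot v}f_{uv}
=\sum_{\tau(i)=v}r_i+\sum_{w\gtrdot v}f_{vw}.
\end{equation}
We denote this common value by $f_v$. A filling with row sums $\br$ and column sums $\bc$ has such a flow: $f_{uv}$ is the sum of the entries whose path contains both $u$ and $v$.

We now attach a network to a shape $T$. A \emph{box} is a rectangle of $T$ in the strong case, and any nonempty product $I\times J\subseteq T$ in the regular case. In either case, two cells are linked exactly when they lie in a common box. A \emph{row line} is a box with one row that is maximal among such boxes, and \emph{column lines} are defined likewise. Lines are maximal runs of adjacent cells in the strong case, and entire rows or columns in the regular case. We order lines by their row or column index, breaking ties arbitrarily. We order maximal boxes by \eqref{eq:order}.

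If two maximal boxes $I\times J$ and $I'\times J'$ share a cell, then $(I\cap I')\times(J\cup J')$ and $(I\cup I')\times(J\cap J')$ are boxes. By maximality,
\begin{equation}\label{eq:half}
I\supseteq I'\quad\Longleftrightarrow\quad J\subseteq J'.
\end{equation}

\begin{lem}\label{lem:network}
Suppose that any two maximal boxes of $T$ with a common cell are comparable. Then each row line $K$ and each column line $L$ lies in a unique maximal box, denoted $\tau(K)$ and $\sigma(L)$ respectively. These maps and the poset of maximal boxes form a network. Sending a cell of $T$ to the two lines through it is a bijection onto the cells of this network, and the path of a cell is the set of maximal boxes containing it.
\end{lem}

\begin{proof}
If $u\le w\le v$, then $w$ contains the nonempty set $u\cap v$. So any two elements of $[u,v]$ share a cell, and $[u,v]$ is a chain.

A maximal box containing $L$ has exactly the rows of $L$, so it is unique by \eqref{eq:half}. If a maximal box $v$ meets $L$, its rows are among those of $L$, so $\sigma(L)\le v$ by \eqref{eq:half}. Conversely, $\sigma(L)\le v$ implies by \eqref{eq:order} that $v$ meets $L$. In the same way, $v$ meets $K$ if and only if $v\le\tau(K)$.

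Since $K$ has the same columns as $\tau(K)$, it meets $L$ if and only if $\tau(K)$ does, that is, if and only if $\sigma(L)\le\tau(K)$. Finally, $v$ contains the cell $K\cap L$ if and only if it meets both lines.
\end{proof}

Hence $T$ and its network have the same fillings and the same links. Two lines with the same index never meet a common box, so ascents and descents agree as well. In the strong case, whenever $u\le v$,
\begin{equation}\label{eq:intervals}
I_v\text{ is an interval of }I_u,\qquad J_u\text{ is an interval of }J_v.
\end{equation}

\subsection{Encoding of fillings}
Let $T$ be locally moon, and consider its network in the strong case. The \emph{exits} of $v$ are the elements $w\gtrdot v$ and the rows $i$ with $\tau(i)=v$. Each $i\in I_v$ belongs to one exit: to $i$ itself if $\tau(i)=v$, and otherwise to the unique $w\gtrdot v$ with $i\in I_w$. By \eqref{eq:intervals}, this cuts $I_v$ into intervals. We order the exits of $v$ accordingly, from bottom to top.

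Fix line sums $\br,\bc$ with every $c_j\le1$, and an $(\br,\bc)$-flow $f$. Let $F$ be a filling with these sums and this flow. Read the $1$'s of $F$ in $v$ from left to right, and record the exits of their rows. This gives a word $\omega_v(F)$ of length $f_v$, in which an exit $w$ occurs $f_{vw}$ times and an exit $i$ occurs $r_i$ times. Let $\operatorname{inv}$ and $\operatorname{coinv}$ count the pairs of letters of a word that are in strictly decreasing and strictly increasing order, respectively.

\begin{prop}\label{prop:words}
The map $F\mapsto(\omega_v(F))_{v\in P}$ is a bijection onto the families of words with these letter multiplicities. Moreover,
\[
\NE(F)=\sum_v\operatorname{coinv}\omega_v(F),\qquad
\SE(F)=\sum_v\operatorname{inv}\omega_v(F).
\]
\end{prop}

\begin{proof}
Given such a family $(\omega_v)$, we construct sets $S_v\subseteq J_v$ along a linear extension of $P$. Let $S_v$ consist of the columns $j$ with $\sigma(j)=v$ and $c_j=1$, together with, for each $u\lessdot v$, the columns of $S_u$ that received the letter $v$. These parts are disjoint because each $[\sigma(j),v]$ is a chain. So $|S_v|=f_v$ by \eqref{eq:flow}, and we give the letters of $\omega_v$ to the columns of $S_v$ from left to right.

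A column $j$ with $c_j=1$ starts at $\sigma(j)$ and follows its letters upward until it receives a row $i$. Put a $1$ in $(i,j)$. The resulting filling has the given words. It is the only one that does, since in any preimage $S_v$ must be the set of columns whose $1$ lies in $v$.

Two linked $1$'s in different rows have different exits at the greatest common element $v$ of their paths. They have the same exit at every other common element. So they contribute exactly one pair of distinct letters, in $\omega_v$, and this pair is increasing precisely when they form an ascent. Every pair of distinct letters arises in this way.
\end{proof}

\subsection{The involution $\Phi$}
Let $\Phi(F)$ be the filling whose words are the reversals of the words of $F$. This is modelled on the involution of \cite{K1}, which reverses one composition for each row. Proposition~\ref{prop:words} gives the following result, and with it the implication (a)$\Rightarrow$(b) of Theorem~\ref{thm:main}.

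\begin{prop}\label{prop:Phi}
For any locally moon shape, $\Phi$ is an involution on the $01$-fillings with at most one $1$ in each column line. It preserves all line sums and exchanges $\NE$ with $\SE$.
\end{prop}

For instance, the maximal rectangles of $Z$ are $u=[1,4]\times[3,4]$, $v=[1,2]\times[1,4]$ and $w=[3,4]\times[3,6]$, with $u\lessdot v$ and $u\lessdot w$. Take
\[
F=\begin{matrix}&&0&0&1&1\\&&0&1&0&0\\0&1&0&0&&\\1&0&1&0&&\end{matrix}\ ,
\qquad\text{so that}\qquad
\Phi(F)=\begin{matrix}&&1&0&1&0\\&&0&0&0&1\\0&1&0&0&&\\1&0&0&1&&\end{matrix}\ .
\]
The words of $F$ are $\omega_u=vw$, $\omega_v=121$ and $\omega_w=344$. The pair $(\NE,\SE)$ equals $(4,1)$ for $F$ and $(1,4)$ for $\Phi(F)$.

\subsection{The converse}\label{sec:converse}
Let $T$ be any shape. Fix rows $i_1<i_2<i_3$ and columns $j_1<j_2<j_3$. Let $g$ be the distribution of $(\NE,\SE)$ over the fillings with one $1$ in each of these rows and columns and zeros elsewhere. The position $(i_2,j_2)$ divides $[i_1,i_3]\times[j_1,j_3]$ into four overlapping \emph{quadrants}. For example, the north-west one is $[i_2,i_3]\times[j_1,j_2]$.

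\begin{lem}\label{lem:three}
If the quadrants contained in $T$ are exactly the south-west and north-east ones, then $g=p^2+2q+\text{const}$. If they are exactly the other two, then $g=q^2+2p+\text{const}$. In all other cases $g$ is symmetric.
\end{lem}

\begin{proof}
Two of the three $1$'s are linked exactly when all the quadrants they span lie in $T$. In the first case the diagonal filling gives $p^2$, its two adjacent transpositions give $q$ each, and no other filling has a linked pair. The second case is the mirror image.

With no quadrant in $T$, $g$ is constant. With one quadrant, or two adjacent ones, a filling has at most one linked pair. Moving that pair to the other two corners of its rectangle is an involution exchanging the statistics. With three quadrants, the fillings avoiding the outer corner of the fourth give $(p+q)^2$, and those using it, if it lies in $T$, give $p+q$. With four quadrants, $g=[3]!$.
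\end{proof}

Suppose now that $T$ has incomparable maximal rectangles $R=I\times J$ and $R'=I'\times J'$ with a common cell $(i_2,j_2)$. By \eqref{eq:half}, neither $I,I'$ nor $J,J'$ are nested. After renaming, and reflecting $T$ from left to right if necessary, $R$ extends further down and left, while $R'$ extends further up and right. Put
\[
i_1=\min I,\quad j_1=\min J,\quad i_3=\max I',\quad j_3=\max J'.
\]
The south-west quadrant lies in $R$ and the north-east one lies in $R'$. If the north-west quadrant were in $T$, then together with $R$ and $R'$ it would cover $[i_1,i_3]\times J$. If the south-east one were in $T$, then $I\times[j_1,j_3]$ would be covered in the same way. Both contradict the maximality of $R$. Hence $g=p^2+2q+\text{const}$. So (b), (c) and (d) of Theorem~\ref{thm:main} all fail.

Suppose in addition that $T$ is row-convex. Keep the three rows, and let $\bm$ be their indicator vector. The sets
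\[
B=\{j:[i_1,i_2]\times\{j\}\subseteq T\},\qquad U=\{j:[i_2,i_3]\times\{j\}\subseteq T\}
\]
are intervals. A triple of columns in the first case of Lemma~\ref{lem:three} forces $\min B<\min U$, and a triple in the second case forces $\min U<\min B$. The first case occurs, so the second does not. The distribution over $\N(T,\bm)$ is therefore a symmetric polynomial plus a positive multiple of $p^2+2q$, and (e) fails.

Since (b) implies (e), and (d) implies (c), only the implication (a)$\Rightarrow$(d) of Theorem~\ref{thm:main} remains to be proved.

\section{Distribution of ascents and descents}

In the regular case \eqref{eq:intervals} can fail, and we need a weaker hypothesis. In a network, say that $u$ \emph{repels} the column $j$ if there are $v>u$ and rows $i_1<i<i_2$ such that
\[
j\in J_v,\quad i_1,i_2\in I_v,\quad i\in I_u,\quad
\text{and no }w\in[u,v]\text{ has }(i,j)\in I_w\times J_w.
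\]
Taking $w=u$ and $w=v$ shows that $j\notin J_u$ and $i\notin I_v$. We use two properties.
\begin{enumerate}
\item[(R1)] Whether $u$ repels $j$ depends on $j$ only through $\sigma(j)$, and does not depend on the order of the columns.
\item[(R2)] If $u$ repels $j$, so does every $u'\le u$.
\end{enumerate}
The first is clear. For the second, keep the same $v$ and the same rows. Each $w\in[u',v]$ is comparable with $u$, and $j\notin J_w$ when $w\le u$.

A network is \emph{admissible} if no $u$ repels a column lying between two columns of $J_u$.

\begin{thm}\label{thm:distribution}
For any admissible network and any $(\br,\bc)$-flow $f$,
\begin{equation}\label{eq:formula}
\sum_M\wt(M)=\frac{\prod_{v\in P}[f_v]!}{\prod_{u\lessdot v}[f_{uv}]!\ \prod_i[r_i]!\ \prod_j[c_j]!},
\end{equation}
where $M$ runs over the fillings with row sums $\br$, column sums $\bc$ and flow $f$.
\end{thm}

We first reduce to \emph{transversals}, the fillings whose row and column sums all equal $1$. We then reorder the columns and remove an element of $P$. Throughout we use MacMahon's formula: the sum of $p^{\operatorname{coinv}}q^{\operatorname{inv}}$ over the words with letter multiplicities $a_1,\dots,a_k$ is $[a_1+\dots+a_k]!/([a_1]!\cdots[a_k]!)$.

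\subsection{Reduction to transversals}
Let $X$ be a network, or a shape with regular links. Form $X[\br,\bc]$ by replacing row $i$ by $r_i$ consecutive copies and column $j$ by $c_j$ consecutive copies. Each transversal of $X[\br,\bc]$ projects to a filling of $X$ with sums $\br,\bc$. In a network, the projection has the same flow.

\begin{lem}\label{lem:standard}
The distribution of ascents and descents over the transversals that project to $M$ is $\wt(M)\prod_i[r_i]!\prod_j[c_j]!$.
\end{lem}

\begin{proof}
Such a transversal amounts to three independent families of choices. For each $j$ we choose a word recording the original rows of the $1$'s in the copies of $j$. For each $i$ we choose the analogous word. For each cell $x$ we choose a permutation of size $M(x)$.

Pairs of $1$'s from different rows and different columns of $X$ contribute the numerator of $\wt(M)$. All other pairs are linked, and each corresponds to one pair of distinct letters in one of these words or permutations. They contribute
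\[
\prod_j\frac{[c_j]!}{\prod_i[M(i,j)]!}\ \prod_i\frac{[r_i]!}{\prod_j[M(i,j)]!}\ \prod_x[M(x)]!.\qedhere
\]
\end{proof}

If $X$ is an admissible network, so is $X[\br,\bc]$. Indeed, in a violation we have $j\notin J_u$ and $i\notin I_v$. So the middle row and the middle column have different originals from the outer ones, and the violation projects to $X$. It therefore suffices to prove Theorem~\ref{thm:distribution} for transversals. Let $G(X,f)$ be the left side of \eqref{eq:formula} in that case.

\subsection{Interchanging two columns}

\begin{lem}\label{lem:swap}
Let $j,j'$ be adjacent columns of an admissible network $X$. Suppose that $\sigma(j)$ does not repel $j'$ and that $\sigma(j')$ does not repel $j$. Then the network $X'$ obtained by interchanging $j$ and $j'$ in the column order is admissible, and $G(X',f)=G(X,f)$.
\end{lem}

\begin{proof}
Suppose that $u$ repels a column $k$ lying between two columns of $J_u$ in $X'$. This is not so in $X$, so $k$ was interchanged with some $k'\in J_u$. Then $\sigma(k')$ repels $k$ by (R2), contrary to the hypothesis. Hence $X'$ is admissible.

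Let a transversal of $X$ have $1$'s at $(i,j)$ and $(i',j')$. If these cells are not linked, keep the transversal as it is. Its flow and statistics are the same in $X'$. If they are linked, replace them by $(i,j')$ and $(i',j)$, which are again linked cells. This defines a bijection, and we check that it preserves the flow and the statistics in the linked case too.

The two paths meet in an interval $C$, with least element $b$, say. Write the paths of $(i,j)$ and $(i',j')$ as $\alpha\cup C\cup\beta$ and $\alpha'\cup C\cup\beta'$, with $\alpha,\alpha'$ below $C$ and $\beta,\beta'$ above it. The new paths, for the rows $i$ and $i'$ respectively, are $\alpha'\cup C\cup\beta$ and $\alpha\cup C\cup\beta'$. So the flow is preserved. Since the columns were interchanged as well, the $1$ of each row keeps its position in the column order. Only the links to a third $1$ can change. Let that $1$ be at $(i'',j'')$, with path $\delta$.

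If $\delta$ meets $C$, the third $1$ is linked to both of the others before and after. Otherwise $\delta$ meets at most one of $\alpha,\alpha',\beta,\beta'$. Indeed, if it met a lower part and an upper part, it would contain $C$. If it met $\alpha$ and $\alpha'$, it would contain comparable elements of these two sets, and the larger would lie on both paths. The same argument applies to $\beta$ and $\beta'$.

Nothing changes unless $\delta$ meets $\alpha$ or $\alpha'$. By symmetry, suppose $a\in\delta\cap\alpha$. The third $1$ is then linked to the $1$ in row $i$ before the change, and to the $1$ in row $i'$ after it. The column $j''$ is on the same side of $j$ and $j'$. So the type of the pair is unchanged unless $i''$ lies between $i$ and $i'$.

Suppose that it does. We have $j'\in J_b$, $i,i'\in I_b$ and $i''\in I_a$. An element $w\in[a,b]$ with $(i'',j')\in I_w\times J_w$ would lie on all three paths, hence in $\delta\cap C=\emptyset$. So $a$ repels $j'$. By (R2), $\sigma(j)$ repels $j'$, a contradiction.
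\end{proof}

\subsection{Proof of Theorem~\ref{thm:distribution}}
We prove by induction on $|P|$ that
\[
G(X,f)=\prod_v[f_v]!\Big/\prod_{u\lessdot v}[f_{uv}]!.
\]
The case $P=\emptyset$ is trivial.

\emph{Step 1: making some $J_v$ consecutive.} For a minimal element $v$, let $H_v$ be the smallest interval of columns containing $J_v$. Choose a minimal $v$ with $|H_v|$ least. Let $j'\in J_v$ and $j\in H_v\setminus J_v$. By admissibility, $\sigma(j')=v$ does not repel $j$.

Suppose that $u=\sigma(j)$ repels $j'$. By (R1), it then repels both end columns of $H_v$. Since $j\in J_u$ lies between them, admissibility forces $J_u$ to lie strictly inside $H_v$. Any minimal $u'\le u$ then has $|H_{u'}|<|H_v|$, a contradiction.

So every such pair $j,j'$ satisfies the two conditions on repelling in Lemma~\ref{lem:swap}. By (R1), it still does after any reordering of the columns. We may therefore move the columns of $J_v$ to one end of $H_v$ by adjacent interchanges, and assume that they are consecutive.

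\emph{Step 2: removing $v$.} Let $w_1,\dots,w_k$ be the elements covering $v$, and let $\rho$ be the number of rows with $\tau(i)=v$. By \eqref{eq:flow},
\[
|J_v|=f_v=\rho+f_{vw_1}+\dots+f_{vw_k}.
\]
Define a network $X'$ as follows. Delete $v$, these $\rho$ rows, and $\rho$ columns of $J_v$. Divide the other columns of $J_v$ into sets $B_1,\dots,B_k$ with $|B_l|=f_{vw_l}$, and redefine $\sigma=w_l$ on $B_l$. The restriction $f'$ of $f$ is a flow of $X'$, and $f'_w=f_w$ for all $w\ne v$.

We check that $X'$ is admissible. Write $J'_w$ for its column sets, so that $J'_w\subseteq J_w$. If $j\in J'_z$ and $w\le z$ with $w\neq v$, then $j\in J_w$ implies $j\in J'_w$. This is clear for $j\notin J_v$. For $j\in B_l$, both $w$ and $w_l$ lie in the chain $[v,z]$, so $w_l\le w$. Hence if $u$ repels $j$ in $X'$, it does so in $X$, and admissibility is inherited.

Now fix the $1$'s outside the columns of $J_v$, and let $U$ be the set of rows that they leave free. In both networks, a completion requires $U$ to consist of the $\rho$ rows above (which are absent from $X'$) together with $f_{vw_l}$ rows of $I_{w_l}$ for each $l$. Apart from $v$, the path of the $1$ in a given row of $U$ is the same in every completion and in both networks. So the same partial fillings have completions with flow $f$ in $X$ and with flow $f'$ in $X'$.

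The paths of the fixed $1$'s avoid $v$, and $J_v$ is consecutive. So the ascents and descents involving a fixed $1$ are the same for all these completions. In $X$, the completions are all the bijections from $U$ to $J_v$. Any two new $1$'s are linked, and together they contribute $[f_v]!$. In $X'$, we match $U\cap I_{w_l}$ with $B_l$ for each $l$. Two new $1$'s are linked exactly when they have the same $l$, because distinct covers of $v$ have no common upper bound. They contribute $\prod_l[f_{vw_l}]!$. Thus
\[
G(X,f)=\frac{[f_v]!}{\prod_l[f_{vw_l}]!}\,G(X',f'),
\]
and the induction is complete. \qed

\subsection{End of the proof of Theorem~\ref{thm:main}}
Let $T$ be locally moon. By \eqref{eq:intervals}, a column of $J_v$ lying between two columns of $J_u$, where $u<v$, belongs to $J_u$. So the network of $T$ is admissible. Hence $W_T(\br,\bc)$ is a sum of expressions \eqref{eq:formula}, taken over all line sums compatible with $\br,\bc$ and all flows. Each of them is symmetric. \qed

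\subsection{Proof of Theorem~\ref{thm:regular}}
(a)$\Rightarrow$(b). Suppose that maximal boxes $I\times J$ and $I'\times J'$ share a cell $(i_0,j_0)$ and are incomparable. By \eqref{eq:half}, there are $i_1\in I\setminus I'$ and $i_2\in I'\setminus I$. By maximality, there are $j_2\in J'$ and $j_1\in J$ with $(i_1,j_2)\notin T$ and $(i_2,j_1)\notin T$. The subarray $\{i_0,i_1,i_2\}\times\{j_0,j_1,j_2\}$ lacks exactly these two cells, contrary to (a). So Lemma~\ref{lem:network} applies.

Suppose next that $u$ repels $j$, with witnesses $v$ and $i_1<i<i_2$, and that $j_1<j<j_2$ with $j_1,j_2\in J_u$. The eight noncentral cells of $\{i_1,i,i_2\}\times\{j_1,j,j_2\}$ lie in $u\cup v$. By (a), the central cell is in $T$ too. So the whole subarray lies in a maximal box $w$. This box meets $u$ and $v$, and is therefore comparable with both. As $j\notin J_u$ and $i\notin I_v$, we get $u<w<v$, which contradicts the definition of repelling. The network is thus admissible, and (b) follows from Theorem~\ref{thm:distribution}.

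(b)$\Rightarrow$(a). We give sum $0$ to all rows and columns outside a forbidden subarray.

If the subarray lacks its centre, give its rows and its columns the sums $1,1,2$, in increasing order of index. There are five fillings, and
\[
W_T^*=\frac{p^4}{p+q}+p^3+2pq^2+q^3.
\]
Subtracting the same expression with $p$ and $q$ exchanged gives $(p-q)^3\ne0$.

Otherwise, name the rows $i_0,i_1,i_2$ and the columns $j_0,j_1,j_2$ so that the missing cells are $(i_1,j_2)$ and $(i_2,j_1)$. Give $i_1$ and $j_1$ the sum $2$, and the other four lines the sum $1$. Let $x_l$ be $p$ or $q$ according as $(i_0,j_0)$ and $(i_l,j_l)$ form an ascent or a descent, and let $\bar x_l$ be the other variable. There are three fillings, and
\[
(p+q)W_T^*=\bar x_2+(p+q)\bar x_1+x_1^2x_2 .
\]
The part of degree one is not symmetric.

(a)$\Rightarrow$(c). In a forbidden subarray, no two successive rows or columns have the same pattern. So a forbidden subarray of a dilation comes from one of $T$. Every dilation $T'$ therefore satisfies (a), and hence (b), which includes the claim.

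(c)$\Rightarrow$(b). The transversals of $T[\br,\bc]$ form a set $\N(T',\bm;A)$ for a dilation $T'$ of $T$. Apply Lemma~\ref{lem:standard}. \qed

\section{Application: product formulas}

If the Hasse diagram of $P$ is a forest, there is at most one $(\br,\bc)$-flow. To see this, delete the edge $u\lessdot v$, let $Q$ be the component of $u$, and sum \eqref{eq:flow} over $Q$:
\begin{equation}\label{eq:tree}
f_{uv}=\sum_{\sigma(j)\in Q}c_j-\sum_{\tau(i)\in Q}r_i .
\end{equation}
The distribution for given line sums is then either zero or the single product \eqref{eq:formula}.

\subsection{Moon and layer polyominoes}
Let $T$ be intersection free, with no $3\times3$ subarray lacking exactly its centre. In the regular case there is one maximal box for each distinct nonempty row, and $P$ is a chain. List the rows by increasing length. Let $h_i$ be the number of columns outside $A$ that meet row $i$, minus the sum of the $m_k$ over the rows $k$ listed before $i$. When $\N(T,\bm;A)$ is nonempty, \eqref{eq:formula} telescopes to
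\[
\sum_{F\in\N(T,\bm;A)}p^{\NE^*(F)}q^{\SE^*(F)}=\prod_i\frac{[h_i]!}{[m_i]!\,[h_i-m_i]!}.
\]
For moon polyominoes this is \cite[Theorem 3.1]{K1}. For layer polyominoes it exhibits the invariance under permutations of the rows found in \cite{PYY}.

\subsection{Shapes without holes}
We return to the strong case. Let $K(T)$ be the plane complex whose vertices, edges and faces are the cells, the pairs of adjacent cells and the $2\times2$ squares of $T$. A \emph{hole} of $T$ is a bounded component of the complement of $K(T)$.

\begin{prop}\label{prop:holes}
For a locally moon shape, the number of independent cycles in the Hasse diagram of $P$ equals the number of holes.
\end{prop}

\begin{proof}
The maximal rectangles containing a given vertex, edge or face form an intersection of paths, hence a nonempty interval of $P$. This interval has one more element than it has cover relations. So the Euler characteristic satisfies
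\[
\chi(K(T))=\sum_v\chi(K(v))-\sum_{u\lessdot v}\chi(K(u\cap v))=|P|-\#\{u\lessdot v\}.
\]
The connected complexes $K(v)$ cover $K(T)$, and two of them meet exactly when the rectangles are comparable. So $K(T)$ and the Hasse diagram also have the same number of components. The claim follows from Euler's formula.
\end{proof}

\begin{cor}
Let $T$ be a convex polyomino. If some $3\times3$ subarray of $T$ is $D$ or its mirror image, then $(\NE,\SE)$ fails to be symmetric over some $\N(T,\bm)$. Otherwise, every nonzero $W_T(\br,\bc)$ equals the product \eqref{eq:formula}, with $f$ given by \eqref{eq:tree}.
\end{cor}

\begin{proof}
In a convex shape, a product of intervals lies in $T$ as soon as its four corners do. So Section~\ref{sec:converse} and Theorem~\ref{thm:main} show that $T$ is locally moon exactly when it has no such subarray. The first assertion now follows from Theorem~\ref{thm:main}. For the second, the lines of $T$ are its rows and columns, and $T$ has no hole.
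\end{proof}

For example, the distribution over $\N(Z,(2,1,1,2);\emptyset)$ is $(p+q)(p^2+pq+q^2)^2$. The shape $O$ has one hole. The set $\N(O,(1,1,0,1,1);\{3\})$ has three flows, and its distribution is $(p+q)^4+2(p+q)^2$.

\section{Concluding remarks}

\subsection{}
The denominators in $\wt$ cannot be omitted from Theorem~\ref{thm:main}(d). For the $2\times2$ square with $\br=\bc=(2,1)$, the unweighted distribution is $p^2+q$.

One can instead keep to $01$-fillings and drop all conditions on the columns. The symmetry then survives only when a reflection explains it. Call a rectangle of $T$ a \emph{strip} if it has two rows and at least two columns, and cannot be widened.

\begin{prop}\label{prop:strips}
For any shape $T$, the following are equivalent.
\begin{enumerate}
\item[(a)] For every choice of sums on the row lines, $(\NE,\SE)$ is symmetrically distributed over all $01$-fillings with these sums.
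\item[(b)] Any two strips with a common cell have the same vertical axis.
\end{enumerate}
In particular, a moon polyomino has the symmetry for all row sums if and only if the union of its $2\times2$ squares has a vertical axis of symmetry.
\end{prop}

\begin{proof}
Assume (b). Group the strips into classes by the transitive closure of the relation of sharing a cell. The unions of the classes are disjoint, and each is symmetric about the common axis of its strips. Every rectangle with at least two rows and two columns lies in one such union. Reflecting the entries of each union in its axis preserves the row line sums and exchanges ascents with descents.

Assume (a), and take two distinct strips with a common cell. They have the form $[k-1,k]\times B$ and $[k,k+1]\times U$, with $B\cap U\ne\emptyset$. Let $K^-,K,K^+$ be the row lines that they meet in rows $k-1,k,k+1$. Prescribe that $K^-$ and $K^+$ are full, that $K$ has exactly one $0$, and that all other row lines are empty.

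If $K$ were full too, there would be equally many ascents and descents, one of each for every rectangle spanned. A $0$ in column $j$ of $K$ destroys $|U|-1$ pairs if $j\in U$, and $|B|-1$ further pairs if $j\in B$. So the terms of least total degree come from $j\in B\cap U$. Each such $j$ destroys $\max U-\min B$ ascents and $\max B-\min U$ descents. These numbers do not depend on $j$, so they must be equal. The two strips therefore have the same axis.

In a moon polyomino the rows of length at least $2$ are consecutive and nested. All its strips thus form a single class, which gives the last assertion.
\end{proof}

Kasraoui \cite[Section 5.1]{K1} asked which moon polyominoes have the symmetry over the set of all $01$-fillings. Proposition~\ref{prop:strips} settles the version with prescribed row sums. For the original question it shows, together with its transpose, that a vertical or horizontal axis of symmetry of the union of the $2\times2$ squares is sufficient. We have not been able to decide whether this is necessary.

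\subsection{}
Theorem~\ref{thm:main} classifies individual shapes, whereas Theorem~\ref{thm:regular}(c) involves dilations. They cannot be left out. Consider the $3\times3$ square without its centre, with regular links. The symmetry holds over every $\N(T,\bm;A)$: use the left-right reflection when $A=\emptyset$, and otherwise move the only possible linked pair to the other two corners of its rectangle. Yet this shape violates Theorem~\ref{thm:regular}(a). We have not classified the shapes that are symmetric in the regular case but have a dilation that is not.

\end{document}
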